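\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{The optimal exponent in the volume estimate for shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A properly immersed self-shrinker with $|{\bf H}|^2\ge\beta$ and a gradient shrinking Ricci soliton with $R\ge\beta$ are known to have volume growth $O(r^{n-2\beta})$. We replace the exponent by its integer part and, for solitons with $\beta>0$, by $n-2$ when this is smaller. The new exponents are optimal for every $\beta$. The lower bound is needed only at infinity, the codimension is arbitrary, and no other curvature assumption is made.
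\end{abstract}
\maketitle

\section{Introduction}

In this paper we find the best exponent in the volume estimate for shrinkers. Let $f$ be a proper smooth function on a complete noncompact Riemannian manifold $(M^n,g)$. Write $\Delta_f=\Delta-\langle\nabla f,\nabla\cdot\rangle$ and $V(r)=\Vol\{f<r^2/4\}$. Cheng and Zhou \cite{CZ} proved that the inequalities
\begin{equation}\label{hyp}
|\nabla f|^2\le f,\qquad \Delta_ff+f\le k
\end{equation}
imply $V(r)\le Cr^{2k}$ for $r\ge1$. In this generality the exponent cannot be lowered for any real $k\ge1$. To see this, take $f=r^2/4$ on $(\R^2,dr^2+\phi(r)^2d\theta^2)$, where $r\phi'/\phi\le2k-1$ with equality for large $r$.

Their estimate was designed for two classes of manifolds, which we call \emph{shrinkers}: properly immersed self-shrinkers of mean curvature flow, with $f=|x|^2/4+\text{const}$, and gradient shrinking Ricci solitons, with $f$ a potential function. On shrinkers, only the integer part of $2k$ matters.

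\begin{theorem}\label{main}
Let $(M,g,f)$ be a complete noncompact shrinker. If \eqref{hyp} holds outside a compact set, then there is a constant $C$ such that
\[
V(r)\le Cr^{\lfloor 2k\rfloor}\qquad\text{for }r\ge1.
\]
\end{theorem}

We describe the two cases separately. An immersed submanifold $\Sigma^n$ of $\R^N$ is a self-shrinker if its mean curvature vector satisfies ${\bf H}=-x^\perp/2$. When $\Sigma$ is proper, Ding and Xin \cite{DX} showed that its volume growth is at most Euclidean. Cheng and Zhou \cite{CZ} improved this to $r^{n-2\inf|{\bf H}|^2}$. We prove

\begin{theorem}\label{mcf}
Let $\Sigma^n$ be a complete noncompact properly immersed self-shrinker in $\R^N$, and let $\beta=\liminf_{|x|\to\infty}|{\bf H}|^2$. Then there is a constant $C$ such that
\[
\Vol(B_r(0)\cap\Sigma)\le Cr^{\lfloor n-2\beta\rfloor}\qquad\text{for }r\ge1.
\]
\end{theorem}

For hypersurfaces with $\inf|{\bf H}|>0$, this can be read off from the classification of mean convex shrinkers \cite{Hu,CM}. That classification does not apply in higher codimension, or when the lower bound holds only at infinity.

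The second case is that of a complete connected manifold with
\[
\Ric+\nabla^2f=\tfrac12g .
\]
Its scalar curvature $R$ is nonnegative \cite{Ch}. Its volume growth is at most Euclidean by Cao--Zhou \cite{CaZ} and Munteanu \cite{Mu}, and at most $r^{n-2\inf R}$ by Zhang \cite{Zh} and Cheng--Zhou \cite{CZ}.

\begin{theorem}\label{ricci}
Let $(M^n,g,f)$ be a complete noncompact gradient shrinking Ricci soliton with $\beta=\liminf_{x\to\infty}R>0$, and let $x_0\in M$. Then there is a constant $C$ such that
\[
\Vol(B_r(x_0))\le Cr^d\quad\text{for }r\ge1,\qquad d=\min\{\lfloor n-2\beta\rfloor,\ n-2\}.
\]
\end{theorem}

In both cases $\beta\le(n-1)/2$ (Lemma \ref{lin}). The cylinders $S^j\times\R^{n-j}$ have $|{\bf H}|^2=j/2$, respectively $R=j/2$, and volume growth $r^{n-j}$. Taking $j=\lceil2\beta\rceil$, respectively $j=\max\{2,\lceil2\beta\rceil\}$, shows that for every lower bound $\beta$ the exponents above are the best possible.

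In particular, any positive lower bound for $R$ at infinity gives growth $O(r^{n-2})$. This is the bound that Gromov conjectured for manifolds with $\Ric\ge0$ and $R\ge1$, proved recently in that setting (see \cite{KZ}); here $\Ric$ may have any sign. For K\"ahler--Ricci shrinkers, the order of growth is determined by algebraic data \cite{LZ,Z2}. Our results are upper bounds. We do not prove that the order of growth of a general shrinker is an integer.

The proofs use the flow generated by the shrinker. The lower curvature bound prevents this flow from splitting off $d+1$ lines at any nearly self-similar point and scale. For arguments of this kind, quantitative stratification \cite{CN,CHN} loses an $\eps$ in the exponent. To avoid the loss we follow the covering scheme of Naber and Valtorta \cite{NV}, and for self-shrinkers we use their discrete Reifenberg theorem.

For Ricci solitons we use solutions of the heat equation as charts, with a stopping time argument in the manner of David and Semmes \cite{DS}. Showing that splitting maps do not degenerate is an idea of Cheeger, Jiang and Naber \cite{CJN}. It was developed for Type I Ricci flows by Gianniotis \cite{Gi}, and for limits of closed Ricci flows in \cite{FL2,BL}. The entropy and Wasserstein estimates that we need are due to Bamler \cite{Ba}; Li and Wang \cite{LW1,LW2} established them on arbitrary shrinking solitons. The main step here is Lemma \ref{grid}, which controls the Hessian of a chart without a curvature bound.

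\section{Volume growth estimate}

In this section we reduce the volume estimate to a covering property. The argument is the induction on energy of \cite{NV}.

\begin{theorem}\label{count}
Let $(X,\varrho)$ be a pseudometric space, and let $d,r_0\ge1$, $K\ge2$ and $\lambda,\delta>0$. Assume that, for every $s>0$, each set of diameter at most $2s$ is a union of at most $K$ sets of diameter at most $s$. Let $\vartheta:X\times[1,\infty)\to[0,\lambda]$ be nondecreasing in its second variable.

Suppose that whenever $1\le r\le r_0$, $S\subset X$ is finite with diameter at most $r$, and $\vartheta(\cdot,Kr)\le E$ on $S$, the set $S$ is a union of sets $S_i$ of diameter at most $r_i$, where $r_i\ge1$, $\sum r_i^d\le Kr^d$, and each $S_i$ is of one of three kinds:
\begin{enumerate}
\item[(a)] $r_i\le K$;
\item[(b)] $r_i>K$ and $\vartheta(\cdot,r_i/K)\le E-\delta$ on $S_i$;
\item[(c)] the remaining sets, for which $\sum r_i^d\le r^d/2$.
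\end{enumerate}
Then every set of diameter at most $r_0$ is covered by $Cr_0^d$ balls of radius $2$, where $C=C(d,K,\lambda/\delta)$.
\end{theorem}

\begin{proof}
Let $\mathcal N(S)$ be the least number of sets of diameter at most $1$ that cover $S$. Let $m(E)$ be the supremum of $\mathcal N(S)/r^d$ over all pairs $(S,r)$ as in the hypothesis. It is finite by the doubling assumption, and it is zero for $E<0$.

A set of kind (b) is a union of boundedly many sets of diameter at most $r_i/K^2$. So for kinds (a) and (b) we have $\mathcal N(S_i)\le C(1+m(E-\delta))r_i^d$. For kind (c) we have $r_i\le r$, so $\mathcal N(S_i)\le m(E)r_i^d$. Hence
\[
m(E)\le\tfrac12m(E)+C(1+m(E-\delta)),
\]
and $m(\lambda)\le C$ by induction. This bounds the size of every $2$-separated subset of a set of diameter at most $r_0$. A maximal such subset gives the cover.
\end{proof}

From now on we normalize $f$ so that $\mathcal S=f-|\nabla f|^2$ equals $|{\bf H}|^2$, respectively $R$. In both cases $\Delta f=n/2-\mathcal S$. If $f-\beta'$ satisfies \eqref{hyp} outside a compact set, then $\beta'\le\beta$ and $n-2\beta'\le2k$. Thus Theorem \ref{main} follows from Theorems \ref{mcf} and \ref{ricci}, together with the Euclidean bound when $\beta=0$. (On a soliton, $2\sqrt f$ differs from $d_g(x_0,\cdot)$ by a bounded function \cite{CaZ}.)

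\begin{lemma}\label{lin}
On a noncompact shrinker, $\beta=\liminf_{x\to\infty}\mathcal S\le(n-1)/2$.
\end{lemma}

\begin{proof}
As in \cite{CZ}, consider $J(t)=\int e^{-f/t}$. Integration by parts gives $tJ'=\int\big(\frac n2-(1-\frac1t)\mathcal S\big)e^{-f/t}$. The volume growth is at least linear \cite{LWe,MW}, so $J\ge c\sqrt t$ for large $t$. If $\beta>(n-1)/2$, then $tJ'\le\kappa J$ for large $t$ with some $\kappa<1/2$. This is a contradiction.
\end{proof}

\section{Application to self-shrinkers}

In this section we prove Theorem \ref{mcf}. We may assume $\beta>0$. Put $d=\lfloor n-2\beta\rfloor$, so that $1\le d\le n-1$ and $\beta>(n-d-1)/2$. For $\tau>0$ and $a\in\R^N$, set $\Sigma_\tau=\sqrt{1+\tau}\,\Sigma$ and
\[
\Phi_a=(4\pi\tau)^{-n/2}e^{-|x-a|^2/4\tau},\qquad {\bf S}_a={\bf H}+\frac{(x-a)^\perp}{2\tau},
\]
\[
\Theta(a,\tau)=\int_{\Sigma_\tau}\Phi_a,\qquad e(a,\tau)=\tau\int_{\Sigma_\tau}|{\bf S}_a|^2\Phi_a .
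\]
Huisken's formula \cite{Hu} reads $\tau\partial_\tau\Theta=e$. It implies that all Gaussian areas of $\Sigma$ are at most $\lambda=(4\pi)^{-n/2}\int_\Sigma e^{-|x|^2/4}$; see \cite{CM}. So $\Theta\le\lambda$, the area ratios of all $\Sigma_\tau$ are uniformly bounded, and $\Theta(a,\tau)\ge1$ for $a\in\Sigma$. We also have
\begin{equation}\label{two}
(a'-a)^\perp=2\tau({\bf S}_a-{\bf S}_{a'}),\qquad \langle v,\nabla_a\Theta\rangle=\int_{\Sigma_\tau}\langle v^\perp,{\bf S}_a\rangle\Phi_a,
\end{equation}
the second by the first variation formula applied to $\Phi_av$.

\begin{lemma}\label{nosplit}
There are $\eta_0>0$ and $K_0,\tau_0\ge1$ with the following property. If $a\in\Sigma$, $\tau_0\le\tau\le(|a|/2K_0)^2$ and $e(a,\tau)\le\eta_0$, then the quadratic form
\[
Q_{a,\tau}(v)=\int_{\Sigma_\tau\cap B(a,K_0\sqrt\tau)}|v^\perp|^2\Phi_a
\]
has at most $d$ eigenvalues in $[0,\eta_0]$.
\end{lemma}

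\begin{proof}
Fix $b$ with $(n-d-1)/2<b<\beta$. If $K_0$ and $\tau_0$ are large, then $\tau|{\bf H}|^2\ge b$ on $\Sigma_\tau\cap B(a,K_0\sqrt\tau)$. Translate and rescale so that $a=0$ and $\tau=1$. Let $o(1)$ denote terms that tend to zero as $\eta_0\to0$ and $K_0\to\infty$.

If the lemma fails, there are orthonormal $v_0,\dots,v_d$ with $\int|v_i^\perp|^2\Phi_0=o(1)$. Let $\xi=x-\sum\langle x,v_i\rangle v_i$. The first variation formula for $\Phi_0\xi$ gives
\[
\tfrac12\int|\xi|^2\Phi_0=\int\Big(n-d-1+\sum|v_i^\perp|^2+\langle{\bf S}_0,\xi\rangle\Big)\Phi_0=(n-d-1)\Theta+o(1).
\]
Now ${\bf H}={\bf S}_0-\frac12\xi^\perp-\frac12\sum\langle x,v_i\rangle v_i^\perp$, and the Gaussian moments of $x$ are bounded. Therefore
\[
b\,\Theta-o(1)\le\int|{\bf H}|^2\Phi_0\le\tfrac12(n-d-1)\Theta+o(1).
\]
This is impossible because $\Theta\ge1$.
\end{proof}

For large $\bar r$, let $X$ be the set of points of the image of $\Sigma$ with $\bar r\le|a|\le2\bar r$, and let $r_0=\bar r/(8K_0)$. The constants below do not depend on $\bar r$.

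If $a,a'\in X$, $\tau_0\le\tau\le16r_0^2$ and $|a-a'|\le\sqrt\tau$, then \eqref{two} gives $Q_{a,\tau}(a'-a)\le C\tau(e(a,\tau)+e(a',\tau))$. So there is a $d$-dimensional subspace $L(a,\tau)$, independent of $a'$, such that
\begin{equation}\label{flat}
\operatorname{dist}\big(a'-a,L(a,\tau)\big)^2\le C\tau\big(e(a,\tau)+e(a',\tau)\big).
\end{equation}
This follows from Lemma \ref{nosplit} when $e(a,\tau)\le\eta_0$, and it is trivial otherwise.

Call $a_0,\dots,a_d$ \emph{$s$-independent} if each $a_i$, $i\ge1$, is at distance at least $s$ from the affine span of the previous points.

\begin{lemma}\label{pinch}
Given $\theta,\eta>0$, there are $\delta,\sigma>0$ such that the following holds. Let $y\in X$, $t\le r_0$ and $\sigma t^2\ge\tau_0$. Let $a_0,\dots,a_d\in X\cap\bar B(y,t)$ be $\theta t$-independent, with
\[
E-\delta\le\Theta(a_i,\sigma t^2)\le\Theta(a_i,t^2)\le E .
\]
Then $\Theta(y,t^2/100)\ge E-\eta$.
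\end{lemma}

\begin{proof}
Take a sequence of counterexamples with $\delta,\sigma\to0$, rescaled so that $t=1$. Write $y=a_0+v+v'$, where $v$ lies in the span of the vectors $a_i-a_0$ and $v'$ is orthogonal to that span.

We claim that $v'\to0$. Otherwise $|v'|\ge c>0$ along a subsequence. Fix a small $\tau_1$. Since $\int e(y,\tau)\,d\tau/\tau\le\lambda$, we can choose $\tau\in[\tau_1,\sqrt{\tau_1}]$ with $e(y,\tau)\le4\lambda/|\log\tau_1|\le\eta_0$ and $e(a_i,\tau)\to0$ for all $i$. By \eqref{two},
\[
Q_{y,\tau}(a_i-a_0)\to0,\qquad Q_{y,\tau}(y-a_0)\le8\eta_0\tau+o(1).
\]
For small $\tau_1$ this contradicts Lemma \ref{nosplit}. The claim follows.

Let $\tau$ range over $[1/200,1/100]$. By \eqref{two} and the uniform Gaussian tails, $\iint|v^\perp|^2\Phi_a\,d\tau\to0$ uniformly for $a$ on the segment from $a_0$ to $a_0+v$. The second formula in \eqref{two} and the Cauchy--Schwarz inequality then give $\int|\Theta(a_0+v,\tau)-\Theta(a_0,\tau)|\,d\tau\to0$. Since $|\nabla_a\Theta|\le C$ and $v'\to0$, we obtain $\Theta(y,1/100)\ge E-o(1)$. This is a contradiction.
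\end{proof}

We recall the discrete Reifenberg theorem \cite[Theorem 3.4]{NV}. Let the balls $B(a,t_a)$ be disjoint, with $a\in B(y,t)$ and $t_a\le t$. Put $\mu=\sum t_a^d\delta_a$ and
\[
D(a,\rho)=\inf_L\rho^{-d-2}\int_{B(a,\rho)}\operatorname{dist}(\cdot,L)^2d\mu,
\]
where $L$ runs over affine $d$-planes. There are $\delta_N,C_N>0$, depending only on $N$, such that $\sum t_a^d\le C_Nt^d$ whenever
\begin{equation}\label{reif}
\int_{B(z,s)}\int_0^sD(a,\rho)\frac{d\rho}\rho\,d\mu(a)\le\delta_Ns^d\quad\text{for all }B(z,s)\subset B(y,2t).
\end{equation}

\begin{proof}[Proof of Theorem \ref{mcf}]
We verify the hypothesis of Theorem \ref{count} for $\vartheta(a,s)=\Theta(a,s^2)$. Let $S\subset X$ be finite with diameter at most $r\le r_0$, and let $\Theta(\cdot,16r^2)\le E$ on $S$. The small constants $\theta$ and $\eta$ are fixed below. Take $\delta$ and $\sigma\le\min\{\theta^2,1/100\}$ from Lemma \ref{pinch}.

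Call $\bar B(y,t)$ \emph{good} if $\sigma t^2\ge\tau_0$ and it contains $\theta t$-independent points $a_0,\dots,a_d\in S$ with $\Theta(a_i,\sigma t^2)\ge E-\delta$. For $y\in S$, let $r_y$ be the largest number $2^{-j}r$, $j\ge0$, for which $\bar B(y,r_y)$ is not good. We claim that $S$ is covered by a family of balls $\bar B(a,r_a)$ with
\begin{equation}\label{pack}
\sum r_a^d\le C(N)r^d .
\end{equation}
If some $r_y$ equals $r$, one ball suffices. Otherwise choose a Vitali subfamily for which the balls $B(a,t_a)$, $t_a=r_a/5$, are disjoint. Since $\bar B(a,2r_a)$ is good, we have $t_a^2\ge\tau_0$, and Lemma \ref{pinch} gives
\[
\int_{t_a^2}^{16r^2}e(a,\tau)\frac{d\tau}\tau\le\eta .
\]
Let $m(t)$ be the supremum of $s^{-d}\sum\{t_a^d:a\in B(y,s),\ t_a\le s\}$ over all $y$ and all $s\le t$. It vanishes for small $t$, and $m(8t)\le C(N)(m(t)+1)$ by disjointness.

Let $t\le2r$, and consider the balls with $a\in B(y,t)$ and $t_a\le t$. Distinct centers within distance $\rho$ of each other have $t_a,t_{a'}\le\rho$. So \eqref{flat} gives, for $\rho\le s\le2t$,
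\[
\int_{B(z,s)}D(a,\rho)\,d\mu(a)\le Cm(4t)\sum_{a\in B(z,2s),\ t_a\le\rho}t_a^d\,e(a,\rho^2).
\]
Hence the left side of \eqref{reif} is at most $Cm(4t)^2\eta s^d$. If $\eta$ is small, it follows that $m(t/2)\le C_N$ implies $m(t)\le C_N$. By induction $m(2r)\le C_N$, which proves \eqref{pack}.

Now consider one ball $\bar B(a,r_a)$ of the cover. If $\sigma r_a^2<\tau_0$, its points form a set of kind (a). Otherwise the points with $\Theta(\cdot,\sigma r_a^2)\ge E-\delta$ lie within $\theta r_a$ of an affine $(d-1)$-plane. They are covered by $C(N)\theta^{1-d}$ sets of diameter $\theta r_a$. By \eqref{pack}, these sets are together of kind (c) if $\theta=\theta(N)$ is small. The other points of the ball form a set of kind (a) or (b).

Theorem \ref{count} now covers $X$ by $C\bar r^d$ balls of radius $2$, and each of them contains a bounded volume of $\Sigma$. Summing over dyadic values of $\bar r$ completes the proof.
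\end{proof}

\section{Heat kernel estimates on gradient shrinking solitons}

Let $(M,g,f)$, $\beta$ and $d$ be as in Theorem \ref{ricci}. Noncompact shrinking solitons of dimension at most two are flat, so $n\ge3$, and $d\ge1$ by Lemma \ref{lin}. Fix $b\in(0,2\beta)$, with $b>n-d-1$ unless $d=n-2$.

Let $g(t)=(1-t)\psi_t^*g$, $t\le0$, be the associated Ricci flow, with $g(0)=g$. Put $\tau=-t$, $\Box=\partial_t-\Delta$ and $F=(1+\tau)\psi_t^*f$. Let $p(y,t;z,s)$ be the heat kernel. For $x\in M$, define on the slice $t=-\tau$
\[
p_x=p(x,0;\cdot,-\tau)=(4\pi\tau)^{-n/2}e^{-f_x},\qquad d\nu_x=p_x\,dV,
\]
\[
T_x=2\tau(\Ric+\nabla^2f_x)-g .
\]
Write $\Delta_x=\Delta_{f_x}$ and $\dv_x=\dv-\langle\nabla f_x,\cdot\rangle$. We abbreviate $\int_a^b\phi\,d\tau/\tau$ by $\cI_a^b(\phi)$. Throughout, $\psi$ is a smooth nonincreasing function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

We use the following results of Li and Wang (\cite[Sections 3, 6, 7]{LW1}, \cite[Theorem 1.2 and Sections 2, 3]{LW2}). They hold without curvature assumptions, and the constants depend only on the soliton.
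\begin{enumerate}
\item[(H1)] The heat kernel has the semigroup property and represents bounded solutions of $\Box u=0$. It satisfies $p\le C(t-s)^{-n/2}$, $\int p\,dV_s(z)=1$ and $\int p\,dV_t(y)\le1$. Every ball of radius $r$ in a time slice has volume at most $Cr^n$.
\item[(H2)] The measure $p(y,t;\cdot,s)\,dV_s$ has variance at most $C(t-s)$. The Wasserstein distance $W_1$ between two conjugate heat flows of probability measures does not increase backward in time.
\item[(H3)] If $u$ is a bounded heat solution on $[s,0]$, then $|\nabla u|\le C\sup|u|/\sqrt{t-s}$, $\sup|\nabla u|$ does not increase in $t$, and $\frac d{dt}\int|\nabla u|^2d\nu_x=-2\int|\nabla^2u|^2d\nu_x$.
\item[(H4)] We have $\cI_0^\infty(\int|T_x|^2d\nu_x)\le C$ and $2\tau\int|\nabla f_x|^2d\nu_x\le n$. The Poincar\'e inequality $\operatorname{Var}_{\nu_x}\phi\le2\tau\int|\nabla\phi|^2d\nu_x$ holds.
\item[(H5)] For $r\ge1$, the cutoff $\phi_r=\psi(F/r)$ is compactly supported in each slice, and $|\nabla\phi_r|^2+|\Box\phi_r|\le C/r$.
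\end{enumerate}
The first inequality in (H4) is Perelman's entropy formula combined with the lower bound for the entropy. The cutoffs in (H5) justify our integrations by parts; statements at a fixed time are made for almost every $\tau$. In particular, with $\cL_x=\Box+2\Delta_x$,
\begin{equation}\label{ito}
\frac d{dt}\int\phi_r\Phi\,d\nu_x=\int(\phi_r\cL_x\Phi+\Phi\,\Box\phi_r)\,d\nu_x .
\end{equation}
So for integrable $\Phi$, an integrable one-sided bound on $\cL_x\Phi$ gives the corresponding bound on $\frac d{dt}\int\Phi\,d\nu_x$.

Define
\[
e_x(\tau)=\int|T_x|^2d\nu_x+\nu_x\{2\tau R<b\}.
\]
For large $\tau$, the set $\{2\tau R<b\}$ lies in $\{F\le C\tau\}$. Applying (H5) with $r=f(x)/2$ gives $\nu_x\{F\le f(x)/2\}\le C\tau/f(x)$. Hence there is a constant $\lambda$ such that
\begin{equation}\label{total}
\cI_1^{f(x)}(e_x)\le\lambda\qquad\text{whenever }f(x)\ge2.
\end{equation}

Following \cite{Ba,FL1}, let $\varrho(x,x')$ be the infimum of all $s>0$ such that $W_1(\nu_x,\nu_{x'})\le s$ at $\tau=s^2$. By (H2), $\varrho$ is a pseudometric and $\varrho\le d_g$.

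\begin{lemma}\label{metric}
\textup{(i)} $\|p_x-p_{x'}\|_{L^1}\le C\varrho(x,x')/\sqrt\tau$.

\textup{(ii)} If $\int\min(p_x,p_{x'})\,dV\ge1/100$, then $\varrho(x,x')\le C\sqrt\tau$.

\textup{(iii)} The pseudometric $\varrho$ is doubling, and a $\varrho$-ball of radius $s$ has $g$-volume at most $Cs^n$.
\end{lemma}

\begin{proof}
Part (i) follows from (H3) by duality, and (ii) follows from the variance bound.

For (iii), let $x_i$ be $s$-separated points within $\varrho$-distance $4s$ of a point $x$. At $\tau=\eps s^2$, half of the mass of $\nu_{x_i}$ lies in a ball $B_i$ of radius $C\sqrt\tau$. These balls are disjoint if $\eps$ is small, and $\Vol B_i\ge cs^n$ by (H1). By (H2), there is a ball $B$ of radius $Cs$ at $\tau=25s^2$ that carries half of the conjugate heat kernel measure of every point of $\bigcup B_i$. Integrating over these points and using (H1), we get $\sum\Vol B_i\le2\Vol B\le Cs^n$. The same integration over a $\varrho$-ball at $t=0$ bounds its volume.
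\end{proof}

A \emph{chart} is a bounded $\R^d$-valued heat solution $u$ on an interval $0\le\tau\le\tau_1$, with $|\nabla u|\le A$. Constants in statements about charts may depend on $A$. Put $U_x=u(x,0)$ and $G=(\langle\nabla u_i,\nabla u_j\rangle)$, and define
\[
G_x=\int G\,d\nu_x,\qquad \cH_x=2\tau\int|\nabla^2u|^2d\nu_x,\qquad z_x=2\tau\Delta_xu+u-U_x,
\]
\[
a_x=\frac1{2\tau}\int|z_x|^2d\nu_x,\qquad Z_x=\int|\nabla z_x|^2d\nu_x .
\]
By (H3), the matrix $G_x$ is nondecreasing in $\tau$, and $\tau\partial_\tau\tr G_x=\cH_x$. So $\cI_0^{\tau_1}(\cH_x)\le A^2$. Also $|U_x-U_{x'}|\le C\varrho(x,x')$ when $\varrho(x,x')^2<\tau_1$. The Poincar\'e inequality gives
\begin{equation}\label{gram}
\int|G-G_x|^2d\nu_x\le C\cH_x,\qquad a_x\le Z_x .
\end{equation}
The Ricci identity and the definition of $z_x$ give
\begin{gather}
Y_x:=2\tau\dv_x\nabla^2u=\nabla z_x+T_x\nabla u,\label{div}\\
2\tau\langle\nabla(f_x-f_{x'}),\nabla u\rangle=U_{x'}-U_x+z_{x'}-z_x.\label{tang}
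\end{gather}

\begin{lemma}\label{energy}
We have
\begin{equation}\label{aH}
a_x\le\cH_x+A^2\sqrt{e_x},\qquad\cH_x\le C\sqrt{Z_x+e_x}.
\end{equation}
Moreover, given $\eps>0$, the following holds when $K$ is large and $\delta$ is small, depending on $\eps$ and $A$. If $s\le r$, $\tau_1\ge K^2r^2$ and $\cI_{s^2}^{K^2r^2}(e_x)\le\delta$, then $\cI_{s^2}^{Kr^2}(Z_x+e_x)\le\eps$.
\end{lemma}

\begin{proof}
We drop the index $x$ from $z,T,Y,a,Z,\cH,e$ and $\nu$. The Bianchi identity and the conjugate heat equation give $\nabla\Box f_x=-2\dv_x(\Ric+\nabla^2f_x)$. Together with $\Box\Delta u=2\langle\Ric,\nabla^2u\rangle$, this yields
\[
\Box z=2\dv_x(T\nabla u)
\]
(compare \cite{CM2}). By (H3) and (H4), $z$ is square integrable on compact intervals of $\tau>0$. The energy estimate with the cutoffs (H5) shows that $\nabla z$ is too, and that
\begin{equation}\label{en}
\tau a'=Z-a+2\int T(\nabla u,\nabla z)\,d\nu .
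\end{equation}

Consider the form $\cD(\phi,\chi)=\int\langle\nabla\phi,\nabla\chi\rangle d\nu-\frac1{2\tau}\operatorname{Cov}_\nu(\phi,\chi)$, summed over components. It is nonnegative by the Poincar\'e inequality. We have $\cD(z,z)=Z-a$ and $\cD(u,z)=-a$. Therefore
\begin{equation}\label{cs}
a^2\le\cD(u,u)(Z-a).
\end{equation}
Since $\partial_\tau\operatorname{Var}_\nu u=2\int|\nabla u|^2d\nu$, we have $(\tau\cD(u,u))'=\cH$. As $0\le\cD(u,u)\le A^2$, it follows that $\cI_0^{\tau_1}(\cD(u,u))\le2A^2$. Pairing \eqref{div} with $\nabla u$ gives
\[
\cH=-\int\langle Y,\nabla u\rangle d\nu=a+\cD(u,u)-\int T(\nabla u,\nabla u)\,d\nu,
\]
which proves \eqref{aH}.

Choose $\tau_*\in[Kr^2,K^2r^2]$ at which $\cH+e\le(A^2+\delta)/\log K$. Then $a(\tau_*)$ is small by \eqref{aH}. On $[s^2,\tau_*]$, \eqref{en} and \eqref{cs} give
\[
\cI(Z-a)\le a(\tau_*)+2A\sqrt{\delta\,\cI(Z)},\qquad \cI(a)^2\le2A^2\,\cI(Z-a).
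\]
So $\cI(Z)\to0$ as $K\to\infty$ and $\delta\to0$, uniformly in $s$.
\end{proof}

Fix a Lipschitz function $\chi_G\in[0,1]$ of the matrix $G$ that equals $1$ where $G\ge I/4$ and vanishes unless $G\ge I/8$. In this section and the next, $\perp$ denotes the component orthogonal to $\nabla u_1,\dots,\nabla u_d$. The next lemma is where the lower bound on $R$ enters.

\begin{lemma}\label{trans}
Let $V$ be a locally Lipschitz vector field on the slice $t=-\tau$. Suppose that $|V|\le1$, $V=V^\perp$, and $V$ vanishes unless $G\ge I/8$. Then
\[
\int|V|^2d\nu_x\le C\Big(\tau\int|\nabla V|^2d\nu_x+\cH_x+e_x\Big).
\]
\end{lemma}

\begin{proof}
Rescale so that $2\tau=1$. We may assume that $V$ has compact support. All integrals are with respect to $\nu_x$. Let $J=\int|V|^2$ and $Q=\int|\nabla V|^2+\cH_x+e_x$. Let $\mathcal E$ denote any term bounded by $C(Q+\sqrt{QJ})$.

Since $R\ge0$, we have $\Delta f_x\le n+\tr T_x$. Hence
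\[
\int|V|^2|\nabla f_x|^2=\int\big(|V|^2\Delta f_x+\langle\nabla|V|^2,\nabla f_x\rangle\big)
\]
gives $\int|V|^2|\nabla f_x|^2\le C(J+Q)$.

Put $W_0=V$. Let $W_1,\dots,W_d$ be $|V|$ times the Gram--Schmidt frame of $\nabla u_1,\dots,\nabla u_d$. Then $\int|\nabla W_i|^2\le CQ$. The Bochner formula
\[
\int\Ric(W,W)=\int\big((\dv W)^2-\nabla_iW_j\nabla_jW_i+\langle\nabla_WW-W\dv W,\nabla f_x\rangle\big)
\]
shows that $\int\Ric(W_i,W_i)=\mathcal E$.

The tensor $B=|V|^2g-\sum_{i=0}^dW_i\otimes W_i$ is $|V|^2$ times a projection of rank $n-d-1$. Thus
\[
\int\langle B,\nabla^2f_x\rangle=\int\big(B(\nabla f_x,\nabla f_x)-\langle\dv B,\nabla f_x\rangle\big)\ge\mathcal E .
\]
Pairing $B$ with $\Ric+\nabla^2f_x=g+T_x$, we find
\[
b(J-e_x)\le\int R|V|^2\le(n-d-1)J+\mathcal E .
\]
If $b>n-d-1$, this gives $J\le CQ$.

If $d=n-2$, then $B=W\otimes W$, where $W$ is $V$ rotated by a right angle in the plane orthogonal to the $\nabla u_i$. The field $W$ is defined up to sign, which suffices for the Bochner formula. So $\int R|V|^2=\mathcal E$, and $b>0$ gives $J\le CQ$ again.
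\end{proof}

Next we compare two kernels. From now on $h=f_x-f_{x'}=\log(p_{x'}/p_x)$.

\begin{lemma}\label{sep}
There are $C_1\ge2$ and $c_1>0$, depending only on the soliton, such that the following holds for $\varrho=\varrho(x,x')>0$.

\textup{(i)} For every $L\ge C_1$ there is $\delta>0$ such that, if $C_1\varrho^2\le\tau\le L\varrho^2$ and $\cI_{\varrho^2/C_1}^{2\tau}(e_x+e_{x'})\le\delta$, then $\sqrt\tau\,\|p_x-p_{x'}\|_{L^1}\ge c_1\varrho$.

\textup{(ii)} There are $\sigma,\delta,c>0$, depending also on $A$, with the following property. Suppose that a chart is defined on $[0,C_1\varrho^2]$, and that on $[\sigma\varrho^2,C_1\varrho^2]$ we have
\[
G_x\ge I/2,\qquad \cI(Z_x+e_x)\le\delta,\qquad \cI(e_{x'})\le\lambda .
\]
Then $|U_x-U_{x'}|\ge c\varrho$.
\end{lemma}

\begin{proof}
Rescale so that $\varrho=1$. Put $\cL=\cL_{x'}$, $\alpha=\tau\nabla h$, $q=|\alpha|^2$ and $P=|T_x|+|T_{x'}|$. Since $\cL e^{-h}=0$, the Bochner formula gives
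\begin{equation}\label{hq}
\cL h=\frac q{\tau^2},\qquad \nabla\alpha=\tfrac12(T_x-T_{x'}),\qquad \cL q=2|\nabla\alpha|^2+\frac2\tau T_x(\alpha,\alpha).
\end{equation}
Let $\omega=1/(1+e^h)$ and $d\rho=\omega\,d\nu_{x'}$. The density of $\rho$ lies between $\frac12\min(p_x,p_{x'})$ and $\min(p_x,p_{x'})$. We have $-2\omega q/\tau^2\le\cL\omega\le0$ and $|\nabla\omega|\le\omega\sqrt q/\tau$. For $\phi=\psi(q/B)$ or $\phi=1-\psi(q/B)$, \eqref{hq} yields
\begin{equation}\label{cut}
|\cL(\omega\phi)-\phi\,\cL\omega|\le C\omega\big(P^2/B+P/\tau\big)1_{\{B\le q\le2B\}} .
\end{equation}

By Lemma \ref{metric}, we can choose $C_1$ so that $\int\min(p_x,p_{x'})$ is at least $1/2$ at $\tau=C_1$ and at most $1/100$ at $\tau=1/C_1$. By (H4), $\int q\,d\rho\le C\tau$. So $\int\psi(q/B)\,d\rho\ge1/5$ at $\tau=C_1$ when $B$ is large. Apply \eqref{cut} on $[1/C_1,C_1]$, using $P/\tau\le P^2/B+B/\tau^2$ and (H4). We obtain
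\[
\frac15-\frac1{100}\le C\int_{1/C_1}^{C_1}\int_{\{q\le2B\}}q\,d\rho\,d\tau+\frac CB .
\]
Hence there are constants $c_0,B_0>0$ and a time $\tau_2\in[1/C_1,C_1]$ at which
\begin{equation}\label{start}
\rho\{c_0\le q\le B_0\}\ge c_0 .
\end{equation}

(i) Call the given time $\tau_3$, and take $\phi=1-\psi(2q/c_0)$. By \eqref{cut}, $\frac d{dt}\int\phi\,d\rho\le C\int(P^2+P/\tau)\,d\rho$. So for small $\delta$ we have $\nu_{x'}\{q\ge c_0/2\}\ge c_0/2$ on $[\tau_2,2\tau_3]$.

Let $m=e^{-h}$, and suppose that $\int|m-1|\,d\nu_{x'}\le\eps c_0/4$ at $\tau_3$ for some $\eps\le1/2$. The same inequality then holds for all larger $\tau$. So the set $\{|m-1|\le\eps,\ q\ge c_0/2\}$ has measure at least $c_0/4$ on $[\tau_3,2\tau_3]$.

The function $\Phi(m)=\sqrt{\eps^2+(m-1)^2}-\eps$ satisfies $0\le\Phi\le|m-1|$ and $\cL\Phi=\Phi''m^2q/\tau^2\ge0$. Also $\Phi''\ge1/(3\eps)$ where $|m-1|\le\eps$. Integrating over $[\tau_3,2\tau_3]$ gives $\eps c_0/4\ge c/(\eps\tau_3)$. This fails when $\eps$ is a small multiple of $1/\sqrt{\tau_3}$, which proves (i).

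(ii) We choose $B$ large, then $\sigma$ small, then $D$ large, and finally $\delta$ small. Let $o(1)$ denote terms that tend to zero with $\delta$. Put
\[
\chi=\psi(h/D)\psi(q/B),\qquad \Gamma=\Big(\frac B{D\tau^2}+\frac{P^2}B+\frac{|T_x|}\tau\Big)1_{\{h\le2D\}} .
\]
On $\{h\le2D\}$ we have $p_{x'}\le e^{2D}p_x$. By \eqref{hq}, $|\cL\chi|+|\nabla\chi|^2\le C\Gamma$ and $\cL\sqrt{1+q}\ge-|T_x|\sqrt q/\tau$. So $\Phi=\chi(\sqrt{1+q}-1)$ satisfies $\cL\Phi\ge-C\sqrt B\,\Gamma$. Moreover,
\[
\int_\sigma^{C_1}\!\!\int\Gamma\,d\nu_{x'}\,d\tau\le C\Big(\frac B{D\sigma}+\frac1B\Big)+o(1).
\]
By \eqref{start} and $\rho\{h>D\}\le e^{-D}$, we have $\int\Phi\,d\nu_{x'}\ge2c_2$ at $\tau_2$, where $c_2>0$ does not depend on our choices. Since $\Phi\le\chi|\alpha|$, we conclude that
\begin{equation}\label{low}
\int\chi|\alpha|\,d\nu_{x'}\ge c_2\qquad\text{for }\sigma\le\tau\le1/C_1 .
\end{equation}

Choose $\tau\in[\sigma,\sqrt\sigma]$ with $e_{x'}+\cH_{x'}\le C/|\log\sigma|$ and $Z_x+e_x=o(1)$. By \eqref{gram} and \eqref{aH}, $\int\chi(1-\chi_G)|\alpha|\,d\nu_{x'}=o(1)$. Apply Lemma \ref{trans} at the point $x'$ to $V=\chi\chi_G\alpha^\perp/\sqrt{2B}$. Since $|\nabla V|^2\le C(\Gamma+|\nabla^2u|^2)$, we get
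\[
\int|\chi\chi_G\alpha^\perp|^2d\nu_{x'}\le CB\Big(\frac1{|\log\sigma|}+\frac B{D\sigma}\Big)+o(1).
\]
For the other component of $\alpha$ we use \eqref{tang}. Here $\int|z_{x'}|^2d\nu_{x'}\le C\sqrt\sigma$ by \eqref{aH}, and $\int\chi|z_x|^2d\nu_{x'}=o(1)$. Thus
\[
\int\chi\chi_G|\alpha-\alpha^\perp|\,d\nu_{x'}\le C|U_x-U_{x'}|+C\sigma^{1/4}+o(1).
\]
With our order of choices, \eqref{low} gives $c_2\le C|U_x-U_{x'}|+c_2/2$.
\end{proof}

For nearby points, $h$ is close to an affine function of the chart, and the error is linear in the quantities that we control.

\begin{lemma}\label{pair}
There is $\eps_0>0$, depending on $A$, such that the following holds. Rescale so that $2\tau=1$. Suppose that $\varrho(x,x')\le\eps_0$ and $G_x,G_{x'}\ge I/2$. Put $\bar G=(G_x+G_{x'})/2$ and
\[
c=\bar G^{-1}(U_{x'}-U_x),\qquad \ell=c\cdot\big(u-\tfrac12(U_x+U_{x'})\big),\qquad v=h-\ell .
\]
Let $Q=Z_x+e_x+\cH_x+Z_{x'}+e_{x'}+\cH_{x'}$. Then for every $D>0$,
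\[
\nu_x\{|v|>2,\ \ell\ge-D\}+\int_{\{|h|\le D\}}\min(1,|\nabla v|^2)\,d\nu_x\le C(D)\,Q .
\]
\end{lemma}

\begin{proof}
We may assume that $Q$ is small. Note that $|c|\le C\eps_0$ and $\|p_x-p_{x'}\|_{L^1}\le C\eps_0$. So \eqref{gram} gives $|G_x-G_{x'}|^2\le CQ$. By \eqref{tang},
\[
\langle\nabla v,\nabla u\rangle=z_{x'}-z_x+(\bar G-G)c,\qquad\nabla^2v=T_x-T_{x'}-c\cdot\nabla^2u .
\]
Hence
\begin{equation}\label{min}
\int\big(|\langle\nabla v,\nabla u\rangle|^2+|\nabla^2v|^2\big)\min(p_x,p_{x'})\,dV\le CQ .
\end{equation}
By (H4) and \eqref{gram}, there is $B=B(n)\ge2$ such that the set
\[
\Omega=\{|v|\le1,\ |\nabla v|\le B/2,\ G\ge I/4\}
\]
has $\nu_x(\Omega)\ge1/2$ when $\eps_0$ is small. For a small $\kappa>0$, define
\[
\phi=\min\{B,\ |\nabla v|+\kappa(|v|-1)_+\},\qquad\zeta=\min(1,e^{\ell/2}),\qquad J=\int\phi^2\zeta^2d\nu_x .
\]
On $\{\phi<B\}$ we have
\[
\zeta^2p_x\le C_\kappa\min(p_x,p_{x'}),\qquad |\nabla v|\le\phi,\qquad|\nabla\phi|\le|\nabla^2v|+\kappa\phi .
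\]
Also $|\nabla\zeta|\le C\eps_0\zeta$. Let $V=B^{-2}(B-\phi)\zeta\chi_G(\nabla v)^\perp$. Then \eqref{min} gives
\[
\int\big(|\nabla(\phi\zeta)|^2+|\nabla V|^2\big)d\nu_x\le C_\kappa Q+C(\kappa^2+\eps_0^2)J .
\]
By Lemma \ref{trans}, $\int|V|^2d\nu_x$ obeys the same bound. On $\Omega$ we have $\phi\zeta\le C|V|+C\zeta|\langle\nabla v,\nabla u\rangle|$. The Poincar\'e inequality therefore gives
\[
J\le C\int_\Omega\phi^2\zeta^2d\nu_x+C\int|\nabla(\phi\zeta)|^2d\nu_x\le C_\kappa Q+C(\kappa^2+\eps_0^2)J .
\]
So $J\le CQ$ when $\kappa$ and $\eps_0$ are small. This bounds the first term in the lemma, and the part of the second term where $\ell\ge0$. For the part where $\ell<0$, interchange $x$ and $x'$. This changes the signs of $h$, $\ell$ and $v$, and $p_x$ is comparable to $p_{x'}$ on $\{|h|\le D\}$.
\end{proof}

\section{Application to gradient shrinking solitons}

In this section we prove Theorem \ref{ricci}. We first estimate the Hessian of a chart along a family of points whose images fill part of a lattice. Two lattice points are \emph{neighbors} if they differ by one step along a coordinate axis.

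\begin{lemma}\label{grid}
Given $A$ and $C_2$, the following holds for all small $\eps_1>0$. Rescale so that $2\tau=1$, and let $\Lambda$ be a finite subset of a translate of $\eps_1\mathbb Z^d$. For $\xi\in\Lambda$, let $x_\xi$ be a point with $|U_{x_\xi}-\xi|\le\eps_1^2$ and $G_{x_\xi}\ge I/2$. Suppose that $\varrho(x_\xi,x_{\xi'})\le C_2\eps_1$ for neighbors $\xi,\xi'\in\Lambda$. Put
\[
\mathsf H=\sum_\Lambda\cH_{x_\xi},\qquad\mathsf Z=\sum_\Lambda(Z_{x_\xi}+e_{x_\xi}),
\]
and let $\mathsf N$ be the number of points of $\Lambda$ that have a neighbor outside $\Lambda$. Then
\[
\mathsf H\le C\big(\mathsf Z+\sqrt{\mathsf Z\mathsf N}\big),
\]
where $C$ depends only on the soliton, $A$, $C_2$ and $\eps_1$.
\end{lemma}

\begin{proof}
We write $\xi$ for $x_\xi$ in subscripts. Let $\Lambda^\circ$ be the set of points whose $2d$ neighbors all lie in $\Lambda$. For $\xi\in\Lambda^\circ$ and a neighbor $\xi'$, let $h,c,\ell,v$ be as in Lemma \ref{pair}. Lemma \ref{metric} gives $|G_\xi-G_{\xi'}|=O(\eps_1)$. So
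\[
c=G_\xi^{-1}(\xi'-\xi)+O(\eps_1^2),\qquad \ell=c\cdot(u-U_\xi)+O(\eps_1^2).
\]
For small $\eps_1$, the $2d$ vectors $c$ therefore satisfy $\max_{\xi'}c\cdot y\ge\eps_1|y|/C$ for all $y\in\R^d$.

Let $D_0=2+\log(8d)$. It follows that there is a constant $D$ with this property: at a point where all $2d$ functions $\ell$ are at most $D_0$, they all satisfy $|\ell|\le D-2$. Define
\[
\chi_\xi=\prod_{\xi'}\psi(|h|/D),\qquad w=\sum_\Lambda p_\xi,\qquad \Pi=\frac1w\sum_{\Lambda^\circ}\chi_\xi p_\xi .
\]
Then $\mathsf H=\int|\nabla^2u|^2w\,dV$. By \eqref{div}, $\sum_\Lambda\int|Y_\xi|^2d\nu_\xi\le C\mathsf Z$, and
\begin{equation}\label{key}
\nabla^2u\big(\nabla(f_\xi-f_\eta),\cdot\big)=Y_\eta-Y_\xi\qquad\text{for all }\xi,\eta\in\Lambda .
\end{equation}
We use \eqref{key} to control the derivatives of all cutoffs.

\emph{Step 1.} For $\xi\in\Lambda^\circ$ and a neighbor $\xi'$, put $V=c\cdot\nabla u-\psi(|\nabla h|)\nabla h$. Then $|V|\le C\min(1,|\nabla v|)$ and $\nabla V=c\cdot\nabla^2u+O(|T_\xi-T_{\xi'}|)$. Integration by parts gives
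\[
\int\chi_\xi\langle c\cdot\nabla^2u,\nabla V\rangle d\nu_\xi=-\int\Big(\chi_\xi\langle c\cdot Y_\xi,V\rangle+c\cdot\nabla^2u(\nabla\chi_\xi,V)\Big)d\nu_\xi .
\]
On the support of $\chi_\xi$, the kernel $p_\xi$ is comparable to the kernels of all its neighbors. We apply \eqref{key} to the last term and Lemma \ref{pair} to $V$, and sum over $\xi$ and $\xi'$. Since the vectors $c$ span $\R^d$ uniformly, we obtain
\begin{equation}\label{s1}
\int|\nabla^2u|^2\,\Pi w\,dV\le C\mathsf Z+C\sqrt{\mathsf Z(\mathsf Z+\mathsf H)} .
\end{equation}

\emph{Step 2.} We have $\dv(w\nabla^2u)=\sum_\Lambda p_\xi Y_\xi$, and \eqref{key} gives $w|\nabla^2u(\nabla\Pi,\cdot)|\le C\sum_\Lambda p_\xi|Y_\xi|$. Pair the first identity with $\psi(8\Pi)\nabla u$ and integrate by parts. This yields
\begin{equation}\label{s2}
\begin{split}
\int|\nabla^2u|^2\psi(8\Pi)\,w\,dV&\le C\int_{\{\Pi\le1/4\}}\sum_\Lambda p_\xi|Y_\xi|\,dV\\
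&\le C\Big(\mathsf Z\int_{\{\Pi\le1/4\}}w\,dV\Big)^{1/2}.
\end{split}
\end{equation}

\emph{Step 3.} For $\xi\in\Lambda^\circ$, let $\mathcal B_\xi$ be the set where $|v|>2$ and $\ell\ge-D$ for some neighbor. By Lemma \ref{pair}, $\sum\nu_\xi(\mathcal B_\xi)\le C(\mathsf Z+\mathsf H)$.

At a point outside $\mathcal B_\xi$ there are two possibilities. If all $\ell\le D_0$, then all $|h|\le D$, so $\chi_\xi=1$. If some $\ell>D_0$, then $p_\xi\le p_{\xi'}/(8d)$ for that neighbor. The kernels $p_\xi$ of the second type add up to at most $w/4$. So on $\{\Pi\le1/4\}$,
\[
\frac w2\le\sum_{\Lambda\setminus\Lambda^\circ}p_\xi+\sum_{\Lambda^\circ}1_{\mathcal B_\xi}p_\xi ,
\]
and therefore $\int_{\{\Pi\le1/4\}}w\,dV\le C(\mathsf N+\mathsf Z+\mathsf H)$.

Since $1\le8\Pi+\psi(8\Pi)$, \eqref{s1} and \eqref{s2} give $\mathsf H\le C\mathsf Z+C\sqrt{\mathsf Z(\mathsf Z+\mathsf H+\mathsf N)}$. The lemma follows.
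\end{proof}

The next lemma produces a chart whenever the nearly self-similar points do not form a lower-dimensional set.

\begin{lemma}\label{chart}
For $0<\theta<1/2$ there are $A$ and $L\ge C_1$ such that, for each $K\ge L$, the following holds when $\delta$ is small. Let $S'$ be a finite set of $\varrho$-diameter at most $r$, and suppose that $\cI_{\theta^2r^2/C_1}^{4K^2r^2}(e_x)\le\delta$ for $x\in S'$. Then one of the following holds.
\begin{enumerate}
\item[(i)] $S'$ is a union of $C\theta^{1-d}$ sets of diameter at most $\theta r$, where $C$ depends only on the soliton.
\item[(ii)] There is a chart on $[0,K^2r^2]$ with $|\nabla u|\le A$ and $G_x(Lr^2)\ge I$ for all $x\in S'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Rescale so that $r=1$. At $\tau=2K^2$, put $\iota(x)=\sqrt\tau\,p_x\in L^1$. By Lemmas \ref{metric} and \ref{sep}(i), we have $\|\iota(x)-\iota(x')\|\le C$ on $S'$, and $\|\iota(x)-\iota(x')\|\ge c_1\theta$ whenever $\varrho(x,x')\ge\theta$. If $\iota(S')$ lies within $c_1\theta/8$ of an affine subspace of dimension at most $d-1$, then (i) holds.

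Otherwise there are $x_0,\dots,x_d\in S'$ whose images are $c_1\theta/8$-independent in $L^1$. By the Hahn--Banach theorem, there are heat solutions $u_1,\dots,u_d$ starting at $\tau=2K^2$ and bounded by $\sqrt2K$, such that $u_j(x_i,0)-u_j(x_0,0)$ vanishes for $i<j$ and is at least $c_1\theta/8$ for $i=j$. By (H3), $|\nabla u|\le C$ on $[0,K^2]$. The triangular matrix just described has bounded entries. So for each unit vector $y\in\R^d$,
\[
\max_i|y\cdot(U_{x_i}-U_{x_0})|\ge c(\theta).
\]

At $\tau=C_1$, the measures $\nu_{x_0}$ and $\nu_{x_i}$ have common mass at least $1/2$. The Poincar\'e inequality then gives
\[
|y\cdot(U_{x_i}-U_{x_0})|^2\le8C_1\big(G_{x_0}(y,y)+G_{x_i}(y,y)\big).
\]
The right side does not decrease if we pass to $\tau=L$. At that time $|G_x-G_{x'}|\le C/\sqrt L$ on $S'$, by Lemma \ref{metric}. So for $L=L(\theta)$ large, $G_x(L)\ge c'(\theta)I$ for all $x\in S'$. A constant multiple of $u$ satisfies (ii).
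\end{proof}

\begin{proof}[Proof of Theorem \ref{ricci}]
For large $\bar r$, let $X=\{\bar r^2\le f\le4\bar r^2\}$, with the pseudometric $\varrho$. Put $\vartheta(x,s)=\cI_1^{\min(s,\bar r)^2}(e_x)$. By \eqref{total}, $\vartheta\le\lambda$. We verify the hypothesis of Theorem \ref{count} with constants independent of $\bar r$.

Fix $\theta$ so small that $C\theta\le1/2$ in Lemma \ref{chart}(i). This determines $A$ and $L$. Put $\sigma_0=\theta/\sqrt{C_1}$. We then choose $\eps$ small, $K$ large and $\delta$ small, in this order. The constants $C$ in Steps 1--3 do not depend on $\eps$, $K$ or $\delta$. Let $r_0=\bar r/(2K)$.

Let $S\subset X$ be finite with diameter at most $r\le r_0$, and let $\vartheta(\cdot,2Kr)\le E$ on $S$. If $\sigma_0r\le1$, then $S$ is of kind (a). Otherwise put
\[
S'=\{x\in S:\vartheta(x,\sigma_0r)>E-\delta\}.
\]
The set $S\setminus S'$ is of kind (a) or (b). If Lemma \ref{chart}(i) holds for $S'$, it gives sets of kind (c), and we are done. So assume that there is a chart $u$ as in Lemma \ref{chart}(ii).

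\emph{Step 1: stopping scales.} For $x\in S'$, let $s_x$ be the least $s\in[1,\sigma_0r]$ such that
\[
\vartheta(x,s)\ge E-\delta\qquad\text{and}\qquad\cI_{s^2}^{Lr^2}(\cH_x)\le1/2 .
\]
By Lemma \ref{energy}, $s=\sigma_0r$ satisfies both conditions. The same lemma shows that, on $[s_x^2,Lr^2]$,
\begin{equation}\label{alive}
G_x\ge I/2,\qquad\cI(Z_x+e_x)\le\eps,\qquad\cI_{\tau}^{\tau'}(\cH_x)\le C\sqrt{\eps\log(\tau'/\tau)} .
\end{equation}
Lemma \ref{sep}(ii) applies to $x,x'\in S'$ whenever $\sigma\varrho(x,x')^2\ge s_x^2$. Hence
\begin{equation}\label{inj}
\varrho(x,x')\le C(s_x+|U_x-U_{x'}|)\qquad\text{for all }x,x'\in S' .
\end{equation}
Note that $s_{x'}$ does not appear here.

For $\xi\in\R^d$, put
\[
\gamma(\xi)=\min_{x\in S'}(s_x+|U_x-\xi|),
\]
and let $x(\xi)$ be a measurable choice of minimizer. The function $\gamma\ge1$ is $1$-Lipschitz, and $\{\gamma\le2r\}$ lies in a ball of radius $Cr$. Let $S_1$ be the set of $x\in S'$ with $\cI_{s_x^2}^{Lr^2}(\cH_x)=1/2$, and let $S_2=S'\setminus S_1$.

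\emph{Step 2: the set $S_2$.} For $x\in S_2$, either $s_x=1$ or $\vartheta(x,s_x)=E-\delta$. Choose points $\xi_j\in U(S_2)$, with $\gamma_j=\gamma(\xi_j)\le r$, such that the balls $B(\xi_j,\gamma_j/10)$ are disjoint and the balls $B(\xi_j,\gamma_j/2)$ cover $U(S_2)$. Then $\sum\gamma_j^d\le Cr^d$.

If $x\in S_2$ and $U_x\in B(\xi_j,\gamma_j/2)$, then $s_x\ge\gamma(U_x)\ge\gamma_j/2$. Also $\varrho(x(\xi_j),x)\le C\gamma_j$ by \eqref{inj}. So for each $j$, these points form a set of kind (a) or (b).

\emph{Step 3: the set $S_1$.} For $s\le r$, put $\Omega_s=\{\gamma\le\eps_1^2s\}$, with $\eps_1$ as in Lemma \ref{grid}. By \eqref{alive} and \eqref{inj}, that lemma applies at $\tau=s^2/2$, after rescaling, to $\Lambda=\Omega_s\cap(\xi_0+\eps_1s\mathbb Z^d)$ and $x_\xi=x(\xi)$. We integrate over $\xi_0$ in a fundamental cube, and then against $ds/s$.

By \eqref{alive}, the integral of $\mathsf Z$ is at most $C\eps r^d$. If $\xi\in\Omega_s$ has a neighbor $\xi'\notin\Omega_s$, then $\eps_1^2s<\gamma(\xi')\le2\eps_1s$. For each $\xi'$, this confines $s$ to an interval of bounded logarithmic length. So the integral of $\mathsf N$ is at most $Cr^d$. The Cauchy--Schwarz inequality gives
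\[
\int_0^r\int_{\Omega_s}\cH_{x(\xi)}(s^2/2)\,d\xi\,\frac{ds}s\le C\sqrt\eps\,r^d .
\]
For $\gamma(\xi)\le r$, put $J(\xi)=\cI_{\gamma(\xi)^2}^{Lr^2}(\cH_{x(\xi)})$. The scales in $J(\xi)$ that the last integral omits have bounded logarithmic length. So \eqref{alive} yields
\begin{equation}\label{J}
\int_{\{\gamma\le r\}}J(\xi)\,d\xi\le C\sqrt\eps\,r^d .
\end{equation}

Let $x\in S_1$ and $|\xi-U_x|\le s_x$. Then $\gamma(\xi)\le2s_x\le r$, and $\varrho(x,x(\xi))\le Cs_x$ by \eqref{inj}. By Lemma \ref{metric}, there is a constant $L_1\ge4$ such that
\[
|\tr G_x-\tr G_{x(\xi)}|\le1/16\qquad\text{for }\tau\ge L_1s_x^2 .
\]
If $\eps$ is small, \eqref{alive} and the definition of $S_1$ show that $L_1s_x^2<Lr^2$ and that
\[
\tr G_x(Lr^2)-\tr G_x(L_1s_x^2)\ge1/4 .
\]
The same difference for $x(\xi)$ is then at least $1/8$, so $J(\xi)\ge1/8$. By \eqref{J}, the union of the balls $B(U_x,s_x)$, $x\in S_1$, has measure at most $C\sqrt\eps\,r^d$.

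Choose disjoint balls $B(U_{x_j},s_{x_j})$ from this family, largest first. Each $x\in S_1$ satisfies $|U_x-U_{x_j}|\le2s_{x_j}$ for some $j$. By \eqref{inj}, $S_1$ is then a union of sets of diameter at most $r_j=Cs_{x_j}$, with $\sum r_j^d\le C\sqrt\eps\,r^d$. For small $\eps$, these sets are of kind (c).

The hypothesis of Theorem \ref{count} therefore holds, after enlarging $K$. The set $X$ has diameter at most $C\bar r$, so it is covered by $C\bar r^d$ balls of $\varrho$-radius $2$. By Lemma \ref{metric}, $\Vol X\le C\bar r^d$. Summing over dyadic values of $\bar r$ gives $V(r)\le Cr^d$. Since $2\sqrt f\le d_g(x_0,\cdot)+C$, the theorem follows.
\end{proof}

\begin{remark}
Combined with the linear lower bounds of \cite{LWe,MW}, Theorems \ref{mcf} and \ref{ricci} show that a noncompact shrinker with $\beta>(n-2)/2$ has exactly linear volume growth. The estimate of \cite{CZ} gives this only at the endpoint $\inf\mathcal S=(n-1)/2$.
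\end{remark}

\end{document}
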